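# Tate's local height series from a tangent line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the theorem in Tate's 1979 letter to Serre, over every local field and in every characteristic. The one non-formal point is that the denominator $Z$ of Tate's recursion never vanishes. We show that, up to a power of $x$, it is the product of the constant terms of two tangent lines. These constants are nonzero because the tangents miss the origin of the plane. The same product gives the duplication formula. No coprimality statement, resultant or isogeny degree is needed.

## 1. The theorem

Let $K$ be a local field and let $E/K$ be the elliptic curve
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,$$
with neutral element $O$. As usual, put
$$b_2=a_1^2+4a_2,\qquad b_4=2a_4+a_1a_3,\qquad b_6=a_3^2+4a_6,$$
$$b_8=a_1^2a_6+4a_2a_6-a_1a_3a_4+a_2a_3^2-a_4^2 .$$
Let $Y=2y+a_1x+a_3$ and $t=1/x$, with $x(O)=\infty$ and $t(O)=0$. Define
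$$W(t)=4t+b_2t^2+2b_4t^3+b_6t^4,\qquad Z(t)=1-b_4t^2-2b_6t^3-b_8t^4 .$$
Completing the square in the equation of $E$ gives
$$Y^2=4x^3+b_2x^2+2b_4x+b_6=x^4W(t).\tag{1}$$

**Theorem (Tate [T]).** *Let $\Gamma$ be an open subgroup of $E(K)$ on which $x$ does not take the value $0$. For $P\in\Gamma$ put*
$$t_0=t(P),\qquad W_n=W(t_n),\qquad Z_n=Z(t_n),\qquad t_{n+1}=W_n/Z_n .$$

**(a)** *These sequences are well defined. There are constants $M$, $N$ and $\varepsilon>0$, independent of $P$ and $n$, such that*
$$|t_n|\le M,\qquad |Z_n|\ge\varepsilon,\qquad \bigl|\log|Z_n|\bigr|\le N.$$

**(b)** *Put*
$$\mu(P)=\sum_{n\ge0}4^{-n}\log|Z_n|,\qquad \lambda(P)=\tfrac12\log|x(P)|+\tfrac18\mu(P).$$
*Then $\lambda$ is continuous on $\Gamma\setminus\{O\}$ and bounded outside every neighbourhood of $O$ in $\Gamma$. Moreover $\lambda(P)-\frac12\log|x(P)|\to0$ as $P\to O$.*

**(c)** *If $2P\ne O$, then $\lambda(2P)=4\lambda(P)-\log|Y(P)|$.*

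## 2. Previous work and what is new

The simplest earlier proof I know is Tate's own. It uses two algebraic facts without proving them. Write $g=x^4-b_4x^2-2b_6x-b_8$.

* **Duplication:** $x(2P)=g/Y^2$.
* **Coprimality:** $g$ and $Y$ have no common zero on $E$.

The first fact shows that $Z\neq0$ at the points of $\Gamma$ with $2P\ne O$. The second handles the points of order two. Accounts of Tate's method appear in [TZ] and [S1], and the latter modifies the series to allow $K=\mathbb C$. The later treatment by Kummer coordinates, as in [MS, §§2–3], rests on the same two facts.

Coprimality can be proved by a resultant or explicit Bézout identities (see [S2, VIII.4] for short Weierstrass equations), or from $\deg[2]=4$. In characteristic zero it also follows from the identities for the action of $E[2]$ in [MSt, §2]. The most elementary route I know to both facts starts from the tangent slope $X/Y$, where
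$$X=3x^2+2a_2x+a_4-a_1y.$$
One expands $X^2+a_1XY-(a_2+2x)Y^2$ and reduces it modulo the equation of $E$ to obtain $g$. One then shows that a common zero of $g$ and $Y$ would be a singular point (compare [S3, VI.4]).

**What is new** is the algebraic half of the proof. We place the origin of the plane at a pole of $t$, and use the constant term $C(P)$ of the tangent at $P$ in place of its slope. Both facts above are then replaced by one factorization,
$$x^6Z(t)=C(P)\,C(-P).$$
This simplifies the argument in three ways.

1. The coprimality step disappears. The hypothesis on $\Gamma$ says directly that each factor is nonzero.
2. The proof that $Z\ne0$ does not use the duplication formula and has no separate case for points of order two.
3. The factorization is a two-line multiplication, and the duplication formula follows from it with no further expansion.

The theorem and the summation argument of §4 are Tate's. I claim no novelty for the formulas themselves. The tangent's intercept is in [S2, III.2.3]. When $a_3=a_6=0$, the factorization is the square numerator familiar from descent by 2-isogeny. In general, $g$ is the specialization $S_3(x,x,0)$ of Semaev's summation polynomial [KY, §2]. I have not seen the factorization used to prove Tate's theorem.

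Only the following background is used.

* **The chord–tangent law.** The negative of $P=(x,y)$ is $(x,y-Y)$. The tangent at $P$ meets $E$ exactly in $P,P,-2P$, counted with multiplicity.
* **Translation of $y$.** Substituting $y+\alpha$ for $y$ replaces $(a_3,a_4,a_6)$ by $(a_3+2\alpha,\ a_4-a_1\alpha,\ a_6-a_3\alpha-\alpha^2)$. It leaves $a_1$, $a_2$, the $b_i$ and the functions $x$, $Y$ unchanged [S2, III.1].
* **Topology.** $E(K)$ is a compact topological group, and $x\colon E(K)\to\mathbb P^1(K)$ is continuous.

## 3. The tangent line

**Lemma.** *Let $P$ be a point of $E$ with $x(P)\ne0$ and $x(2P)\ne0$, and let $t=t(P)$. Then $Z(t)\ne0$ and $t(2P)=W(t)/Z(t)$.*

*Proof.* For $P=O$ we have $Z(0)=1$ and $W(0)=0$, so let $P=(x,y)$. The claim is algebraic, so we may extend the field and translate $y$ to make $a_6=0$. Then $(0,0)$ lies on $E$.

In running coordinates $(\xi,\eta)$, the tangent at $P$ is $X\xi-Y\eta=C$, where
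$$\begin{aligned}
C=xX-yY&=3x^3+2a_2x^2+a_4x-2(y^2+a_1xy+a_3y)+a_3y\\
&=x^3-a_4x+a_3y .
\end{aligned}$$
This line meets $E$ only in $P$ and $-2P$, and neither point is $(0,0)$. Hence $C\neq0$. The same argument for $-P=(x,y')$, where $y'=y-Y$, gives
$$C':=x^3-a_4x+a_3y'=C-a_3Y\ne0 .$$
Since $y+y'=-(a_1x+a_3)$ and $yy'=-(x^3+a_2x^2+a_4x)$, we have
$$\begin{aligned}
CC'&=(x^3-a_4x)^2-a_3(a_1x+a_3)(x^3-a_4x)-a_3^2(x^3+a_2x^2+a_4x)\\
&=x^6-(2a_4+a_1a_3)x^4-2a_3^2x^3-(a_2a_3^2-a_1a_3a_4-a_4^2)x^2=x^6Z(t).
\end{aligned}\tag{2}$$
Thus $Z(t)\ne0$.

It remains to compute $t(2P)$. If $Y=0$, then $2P=O$ and $W(t)=0$ by (1), as required. Otherwise substitute $\eta=(X\xi-C)/Y$ into
$$\xi^3+a_2\xi^2+a_4\xi-\eta(\eta+a_1\xi+a_3).$$
The result is a monic cubic with roots $x,x,x(2P)$ and constant term $-C(C-a_3Y)/Y^2$. By (1) and (2),
$$x^2\,x(2P)=CC'/Y^2=x^2\,Z(t)/W(t).\qquad\blacksquare$$

## 4. Proof of the theorem

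**(a)** The Lemma applies to every point of $\Gamma$. So the recursion is well defined and $t_n=t(2^nP)$, and both $t$ and $\log|Z(t)|$ are continuous on $\Gamma$. An open subgroup is closed, so $\Gamma$ is compact. The two functions are therefore bounded in absolute value, say by $M$ and $N$. Take $\varepsilon=e^{-N}$.

**(b)** By (a), the series for $\mu$ is a uniformly convergent series of continuous functions on $\Gamma$. Every term vanishes at $O$. Hence $\mu$ is continuous, and $\lambda-\frac12\log|x|=\mu/8$ tends to $0$ at $O$. It follows that $\lambda$ is continuous on $\Gamma\setminus\{O\}$. It is bounded on the complement in $\Gamma$ of any open neighbourhood of $O$, since that complement is compact.

**(c)** Replacing $P$ by $2P$ shifts the sequences by one place, so $4\mu(P)-\mu(2P)=4\log|Z_0|$. Using $t_1Z_0=W_0$ and (1),
$$4\lambda(P)-\lambda(2P)=\tfrac12\log\left|\frac{t_1Z_0}{t_0^4}\right|=\tfrac12\log\left|\frac{W_0}{t_0^4}\right|=\log|Y(P)|.\qquad\blacksquare$$

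**Tate's examples.** The statement in [T] includes examples for $K=\mathbb R$, which follow from (1). If $b_6<0$, no real point has $x=0$, so we may take $\Gamma=E(\mathbb R)$. In general, let $e$ be the largest real root of the cubic in (1). The identity component $E^0(\mathbb R)$ consists of $O$ and the points with $x\ge e$, and its point of order two has $x=e$. So we may take $\Gamma=E^0(\mathbb R)$ whenever $e>0$. This holds if $\Delta>0$ and $b_2=0$, because the cubic then has three distinct real roots with sum zero.

## References

[KY] M. Kosters and S. L. Yeo, *Notes on summation polynomials*, arXiv:1503.08001.

[MS] J. S. Müller and M. Stoll, *Computing canonical heights on elliptic curves in quasi-linear time*, arXiv:1509.08748.

[MSt] J. S. Müller and C. Stumpe, *Archimedean local height differences on elliptic curves*, arXiv:1807.04153.

[S1] J. H. Silverman, *Computing heights on elliptic curves*, Math. Comp. **51** (1988), 339–358.

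[S2] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

[S3] J. H. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Graduate Texts in Mathematics 151, Springer, 1994.

[T] J. Tate, letter to J.-P. Serre of October 1, 1979, posted by J. H. Silverman as *An oft cited letter from Tate to Serre on computing local heights on elliptic curves*, arXiv:1207.5765.

[TZ] H. M. Tschöpe and H. G. Zimmer, *Computation of the Néron–Tate height on elliptic curves*, Math. Comp. **48** (1987), 351–370.
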